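\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{NotConv}[thm]{Notation and Conventions}
\theoremstyle{remark}
\newtheorem{para}[thm]{}

\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\alg}{^{alg}}
\newcommand{\inv}{^{-1}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\rat}{\mathbb{Q}}

\title[Forking and amenability in PRC and P$p$C fields]{Forking and Definable Amenability in Bounded PRC and P$p$C Fields}
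\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group definable in a bounded pseudo real closed or pseudo $p$-adically closed field is definably amenable if and only if it has a strongly f-generic type. We also show that in these fields, with a submodel named, a formula forks exactly when it is null for all invariant Keisler measures. For connected algebraic groups we deduce a local-global principle for definable amenability. The proofs adapt the Markov chains used by Chatzidakis and Ramsey and by Johnson.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Chatzidakis and Ramsey \cite{CR} construct birationally invariant measures on bounded perfect PAC fields by running a Markov chain on the regular subextensions of a finite Galois extension. In this paper we use their idea to determine the relation between forking and measure in bounded pseudo real closed (PRC) and pseudo $p$-adically closed (P$p$C) fields. We show that a group definable in such a field is definably amenable if and only if it has a strongly f-generic type (Theorem \ref{main}). With constants for an elementary subfield, the formulas which fork over a set are exactly those which are null for every measure invariant over that set (Theorem \ref{forking}). Finally, the rational points of a connected algebraic group form a definably amenable group if and only if its points in each real or $p$-adic closure do (Theorem \ref{hasse}).

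The problem comes from the attempt to extend the theory of definably amenable groups beyond NIP. In an NIP theory, definable amenability is equivalent to the existence of a strongly f-generic type, by a theorem of Hrushovski and Pillay \cite{HP}. Montenegro \cite{Mo} proved that bounded PRC and P$p$C fields are NTP$_2$, and they are among the main algebraic examples of NTP$_2$ structures which are in general neither simple nor NIP. Montenegro, Onshuus and Simon \cite{MOS} then showed that definably amenable NTP$_2$ groups have strongly f-generic types, and proved a structure theorem for the groups with such types in bounded PRC fields. The converse implication is false for NTP$_2$ theories in general: every group in a simple theory has strongly f-generic types, and some are not definably amenable \cite{CHKKMPR}. Likewise, a non-forking formula can be null for all invariant measures, both in simple theories \cite{CHKKMPR} and in NIP theories \cite{PS}.

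As far as we know, both questions have remained open for bounded PRC and P$p$C fields. There are two closely related results. The paper \cite{CR} treats groups in the case where there are no orderings or valuations, and there every definable group is definably amenable. Johnson \cite{Jo} introduced the Markov chain technique in order to build invariant measures and study forking in existentially closed fields with several orderings and valuations. These include the PRC fields with finitely many orderings which have no proper totally real algebraic extension. As soon as one ordering or $p$-adic valuation is present, $\mathrm{SL}_2$ is not definably amenable. So one cannot hope for a birationally invariant measure on each variety, as in \cite{CR}.

We construct instead a relative measure. We fix the types of a tuple in all the real or $p$-adic closures, and put a canonical measure on the complete types compatible with them. One step of our chain chooses random lifts of Galois automorphisms, as in \cite{CR}, and random conjugates of the closures, as in \cite{Jo}. The passage to arbitrary small Galois groups in \cite{CR} is by an ultralimit. We need our measure to have full support and to be Borel in parameters, and ultralimits need not preserve either property. We therefore run a sequence of chains, one for each bound on the size of chief factors. For a group $G$ with a strongly f-generic type, this measure and results of \cite{MOS} give a $G^{00}_M$-invariant measure on $G$, which we average over $G/G^{00}_M$ as in \cite{HP}. Some regularity is needed in this last step, in view of Chernikov's counterexample to Petrykowski's conjecture \cite{Ch}.

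\section{Preliminaries}

\begin{NotConv}
All fields have characteristic $0$, so an extension $F/k$ is regular if and only if $k$ is relatively algebraically closed in $F$. We write $F\alg$ for the algebraic closure and $\gal(F)$ for the absolute Galois group. A \emph{Keisler measure} is a finitely additive probability measure on definable sets. We identify it with a regular Borel measure on the space of types. A definable group is \emph{definably amenable} if it carries a left-invariant Keisler measure. This does not depend on the model in which the group is computed.
\end{NotConv}

\begin{defn} Let $K$ be a field.
\begin{enumerate}
\item $K$ is \emph{PRC} if it is existentially closed, as a field, in each regular extension to which all its orderings extend.
\item $K$ is \emph{P$p$C} if the same holds with $p$-adic valuations in place of orderings. A valuation is \emph{$p$-adic} if its residue field is $\mathbb{F}_p$ and $p$ has the least positive value.
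\item $K$ is \emph{bounded} if it has finitely many extensions of each finite degree.
\end{enumerate}
\end{defn}

We consider real closed fields in the language of ordered rings, and $p$-adically closed fields in Macintyre's language, which has a predicate for the $m$th powers for each $m$.

\begin{fact}\label{local}
Let $T'$ be the theory of real closed or of $p$-adically closed fields.
\begin{enumerate}
\item $T'$ is NIP and eliminates quantifiers. The relative algebraic closure of a subfield of a model is an elementary submodel, and equals the definable closure of that subfield (see \cite{vdD}).
\item A global type does not fork over a model $M$ if and only if it is $M$-invariant. If $r$ is $M$-invariant, then $\{\tp(b/M):\varphi(x,b)\in r\}$ is Borel for each $\varphi$ \cite[Section 2]{HP}.
\item If $\varphi(x,b)$ forks over a model $M$, then it divides along the Morley sequences of some global coheir of $\tp(b/M)$ \cite[Theorem 1.1 and Lemma 3.12]{CK}.
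\end{enumerate}
\end{fact}

The Zariski locus of an $M$-invariant type is defined over $M$. Hence a realization of such a type is algebraically independent from the monster model over $M$.

\begin{fact}\label{mont} \cite{Mo}
Let $K$ be a bounded PRC (respectively P$p$C) field.
\begin{enumerate}
\item $K$ has a finite number $n$ of orderings (respectively $p$-adic valuations), and they induce independent topologies. Each has a unique real (respectively $p$-adic) closure up to $K$-isomorphism. The quantifier-free structure induced on $K$ by each closure is definable with parameters in the field $K$.
\item Each elementary extension $M$ of $K$ is PRC (respectively P$p$C), with the same number $n$, and restriction $\gal(M)\to\gal(K)$ is an isomorphism.
\item The theory of $K$ is NTP$_2$ and algebraically bounded (for the last point see also \cite{JY}).
\end{enumerate}
\end{fact}

\begin{para}\label{setting} {\bf Marked fields}.
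For the rest of the paper we fix a countable bounded PRC or P$p$C field $K$, with closures $K_1,\ldots,K_n$. Every bounded PRC or P$p$C field is an elementary extension of such a field. We assume $n\geq 1$, since otherwise $K$ is PAC. Let $T_i$ be the theory of $K_i$, in its own copy $\call_i$ of the relevant language.

A \emph{marked field} is a field $F$ equipped, for each $i$, with an $\call_i$-structure making it a substructure of a model of $T_i$. By Fact \ref{local}(1), there is such a model $F_i$ algebraic over $F$, and it is unique up to a unique $F$-isomorphism. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $E/F$ is algebraic, the markings of $E$ extending that of $F$ correspond bijectively to the $n$-tuples of $F$-embeddings of fields $E\to F_i$, $1\leq i\leq n$.
\end{itemize}
Types in the sense of $T_i$ are written $\tp_i$.

Let $T$ be the theory of the marked field $K$, with constants for the elements of $K$. By Fact \ref{mont}(1), its definable sets with parameters are those of the pure field. From now on, a \emph{model} is a model of $T$ unless we say otherwise, and $\calu$ is a monster model.

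A subfield $A\supseteq K$ of a model $M$ is \emph{closed} if it is relatively algebraically closed in $M$. Since the composite $\gal(M)\to\gal(A)\to\gal(K)$ is bijective, $A$ is closed if and only if $A\alg=AK\alg$. In particular, this property does not depend on the embedding of $A$ in a model. By Fact \ref{local}(1), the closed subfield generated by a set lies in the definable closure of that set.
\end{para}

\subsection*{Embedding marked fields}
The results of this subsection and the next are essentially in \cite{Mo}. We prove them in the form we need.

\begin{lem}\label{embed}
Every regular marked extension $F$ of a model $M$ embeds over $M$, as a marked field, in an elementary extension of $M$.
\end{lem}

\begin{proof}
In the real case let $m=2$ and $h_2(t)=1+t^2$. In the $p$-adic case let $m\geq 2$ be arbitrary and
$$h_m(t)=1+\frac{p^{2v_p(m)+1}}{1+pt^2}.$$
In a model of $T_i$, every value of $h_m$ is a non-zero $m$th power. In the $p$-adic case this follows from $v(1+pt^2)\leq 0$ and Hensel's lemma.

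Suppose $y\in F^\times$ is an $m$th power in every $F_i$. The curve $u^mh_m(t)=y$ is absolutely irreducible, because $h_m$ has a simple zero or pole. The marking of $F$ extends to its function field: for each $i$, take $t$ transcendental in an elementary extension of $F_i$ and solve for $u$. Iterating, we get a regular marked extension $F'$ of $F$ in which all these curves have points. As $M$ is PRC or P$p$C, we may regard $F'$ as a subfield of some $M^*\succ M$.

Let $x\in F^\times$ be an $m$th power in $F_i$. In a model of $T_j$, the cosets of the non-zero $m$th powers are open and have representatives in $\rat$. By independence of the topologies, there is $c\in K^\times$ such that $c$ is an $m$th power in $K_i$ and $cx$ is an $m$th power in every $F_j$. Then $cx=u^mh_m(t)$ for some $u,t\in M^*$, so $x$ is an $m$th power in $M^*_i$. Applying this to an arbitrary element of $F^\times$ divided by a rational representative of its coset, we see that $M^*$ induces the given marking on $F$.
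\end{proof}

\begin{lem}\label{amalgam}
Let $B$ and $C$ be marked extensions of a marked field $A$, with $C/A$ regular. For each $i$ let $r_i$ be a coheir over $B_i$ of $\tp_i(C/A_i)$. Then the fraction field of $B\otimes_AC$ is regular over $B$, and has a marking extending that of $B$ for which $C$ realizes every $r_i$.
\end{lem}

\begin{proof}
A realization of $r_i$ is algebraically independent from $B$ over $A$. As $C/A$ is regular, it is linearly disjoint from $B$ over $A$. So the field it generates over $B$ is the fraction field of $B\otimes_AC$, which is regular over $B$. This gives the $\call_i$-structure.
\end{proof}

\begin{cor}\label{elementary}
Any $K$-isomorphism of marked fields between closed subfields of models is elementary.
\end{cor}

\begin{proof}
A model is closed in any model containing it, so it is existentially closed there by Lemma \ref{embed}. Thus $T$ is model complete. If $A$ is closed in both $M$ and $N$, Lemmas \ref{amalgam} and \ref{embed} embed $N$ over $A$ in an elementary extension of $M$. This embedding is elementary by model completeness.
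\end{proof}

\subsection*{Local types}
A \emph{local type} over a model $k$ is the quantifier-free part of a complete type over $k$. By Lemma \ref{embed}, giving a local type $q$ amounts to giving a regular marked extension $k(a)$ of $k$. We put $q_i=\tp_i(a/k_i)$. A local type $q$ over $\calu$ is \emph{locally invariant} over a small closed subfield $A$ if each $q_i$ is $A_i$-invariant. It is then fixed by $\aut(\calu/A)$.

Every small subset of $\calu_i$ lies in $M_i$ for some small $M\prec\calu$. Every non-algebraic $1$-type over $M_i$ is part of a marking of $M(t)$, so it is realized in $\calu$ by Lemma \ref{embed}. Hence $\calu_i$ is as saturated as $\calu$, and we can treat types over $\calu_i$ as global types of $T_i$.

\begin{lem}\label{nonforking}
If $r\in S(\calu)$ does not fork over a small closed subfield $A$, then its local type $q$ is locally invariant over $A$.
\end{lem}

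\begin{proof}
Otherwise some formula $\psi(x,b)\in q_i$ forks over $A_i$ in $T_i$. By Fact \ref{local}(1) we may take $\psi$ quantifier-free and $b$ in $\calu$, so that $\psi(x,b)\in r$. Let $s$ be a coheir of $\tp_i(b/A_i)$ as in Fact \ref{local}(3). Let $C$ be the closed subfield generated by $Ab$. It lies in the $T_i$-definable closure of $Ab$, so $s$ induces a coheir of $\tp_i(C/A_i)$.

Given a small model $N\supseteq A$, apply Lemma \ref{amalgam} to $N$ and $C$, with this coheir at $i$ and arbitrary coheirs at the other indices. Embed the resulting field in $\calu$ over $N$. The image $b'$ of $b$ realizes $s|N_i$, and $b'\equiv_Ab$ by Corollary \ref{elementary}. Repeating this, we find in $\calu$ a Morley sequence $(b_j)_{j<\omega}$ of $s$ with $b_j\equiv_Ab$ for all $j$. The formulas $\psi(x,b_j)$ are $l$-inconsistent for some $l$. So $\psi(x,b)$ divides over $A$ in $T$, a contradiction.
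\end{proof}

\subsection*{Groups with f-generic types}

\begin{defn}
Let $G$ be a group definable over a small model $M$ of some theory.
\begin{enumerate}
\item A global type of $G$ is \emph{strongly f-generic over $M$} if none of its left translates forks over $M$. It is \emph{strongly f-generic} if this holds for some small $M$.
\item $G^{00}_M$ is the smallest subgroup of bounded index which is type-definable over $M$. It is normal, and $G/G^{00}_M$ is a compact group in the logic topology.
\end{enumerate}
\end{defn}

\begin{fact}\label{nip} \cite[Section 5]{HP}
In an NIP theory, a group $G$ definable over a model $M$ is definably amenable if and only if it has a type which is strongly f-generic over $M$. The stabilizer of such a type is $G^{00}_M$.
\end{fact}

\begin{fact}\label{mos} \cite[Theorem 2.19 and Section 3]{MOS}
Let $G$ be a group definable in an NTP$_2$ theory.
\begin{enumerate}
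\item If $G$ is definably amenable, it has a strongly f-generic type.
\item Suppose $G$ has a strongly f-generic type, and let $M$ be any small model over which $G$ is defined. Then $G$ has a type which is strongly f-generic over $M$, and $G^{00}_M$ is generated by the elements $g\inv g'$ with $g,g'\in G$ and $g\equiv_Mg'$.
\item Suppose moreover that the theory is an algebraically bounded theory of perfect fields. Then there are a small model $N$, an algebraic group $H$, and a definable map which restricts to a homomorphism with finite kernel from $G^{00}_N$ to the group of rational points of $H$.
\end{enumerate}
\end{fact}

Item (3) is the group chunk theorem of \cite{MOS}, applied to the ideal of formulas lying in no strongly bi-f-generic type. By Fact \ref{mont}(3), all three items apply to $T$.

\section{Measures over a local type}

In this section we attach to each local type $q$ a Keisler measure $\mu_q$, whose support is the set of all complete types extending $q$.

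\begin{para} {\bf Setting}.
Let $k$ be a model and $F$ a regular marked extension of $k$. For a Galois extension $L/F$ inside $F\alg$, let $\cals(L/F)$ be the set of marked extensions $D$ of $F$ such that $D\subseteq L$ and $D$ is regular over $k$. We write $D\leq D'$ if $D$ is a marked subfield of $D'$, and $\Max(L/F)$ for the set of maximal elements. By $(*)$, the set $\cals(L/F)$ is finite when $L/F$ is finite.

For $m\geq 1$, let $\calc_m$ be the class of finite groups $\Gamma$ having a chain of normal subgroups $1=N_0\leq\cdots\leq N_l=\Gamma$ with $[N_j:N_{j-1}]\leq m$ for all $j$. This class is closed under subgroups, quotients and finite products. A maximal subgroup $U$ of such a group has index at most $m$. Indeed, if $j$ is least with $N_j\not\leq U$, then $\Gamma=UN_j$ and $N_{j-1}\leq U$.

Let $F^{(m)}$ be the compositum of the Galois extensions of $F$ with group in $\calc_m$, and define $k^{(m)}$ in the same way. Let $k^{[m]}$ be the compositum of the minimal proper extensions of $k$ inside $k^{(m)}$. These have degree at most $m$. Since $k$ is bounded, $k^{[m]}$ is a finite Galois extension of $k$.
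\end{para}

\begin{defn}
A finite Galois extension $L/F$ is \emph{$m$-admissible} if $k^{[m]}\subseteq L\subseteq F^{(m)}$. It is \emph{admissible} if it is $m$-admissible for some $m$.
\end{defn}

Every finite extension of $F$ lies in an admissible one. If $L$ is $m$-admissible and $j\leq m$, then $L^{j}:=L\cap F^{(j)}$ is $j$-admissible. The field $k^{[m]}$ detects regularity inside $F^{(m)}$, just as the base of the Frattini cover does in \cite{CR}.

\begin{lem}\label{lift}
Let $L$ be $m$-admissible.
\begin{enumerate}
\item A field $F\subseteq D\subseteq L$ is regular over $k$ if and only if $\gal(L/D)$ maps onto $\gal(k^{[m]}/k)$.
\item Let $E\in\cals(F\alg/F)$ and $E\cap L\leq D\in\cals(L/F)$. Then $ED$ has a unique marking extending those of $E$ and $D$. It is regular over $k$, and $[ED:E]=[D:E\cap L]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E\in\cals(F\alg/F)$, and let $k'$ be a minimal proper algebraic extension of $k$ inside $EL$. As $E/k$ is regular, the group of the Galois closure of $k'/k$ is a quotient of $\gal(EL/E)\simeq\gal(L/E\cap L)$, which lies in $\calc_m$. Hence $k'\subseteq k^{[m]}$. Taking $E=F$ gives (1).

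For (2), note that $E$ and $L$ are linearly disjoint over $E\cap L$. This gives the equality of degrees, and also $ED\cap L=D$. If $ED$ were not regular over $k$, it would contain some $k'$ as above. Then $k'\subseteq ED\cap L=D$, which is impossible. Finally, let $\iota:E\to F_i$ be the embedding given by the marking of $E$. By linear disjointness, the extensions of $\iota$ to $ED$ correspond bijectively to the extensions of $\iota|_{E\cap L}$ to $D$. By $(*)$, exactly one of these gives the $\call_i$-structure of $D$.
\end{proof}

\begin{para}\label{step} {\bf Definition of one step}.
Let $L$ be $m$-admissible and $D\in\cals(L/F)$. Make the following choices uniformly and independently:
\begin{itemize}
\item for each $\sigma\in\gal(k^{[m]}/k)$, a lift $\tau_\sigma\in\gal(L/D)$;
\item for each $i\leq n$, an embedding $\iota_i:L\to F_i\alg$ extending the embedding $D\to F_i$ given by the marking.
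\end{itemize}
Put
$$D^+=\bigcap_\sigma\fix(\tau_\sigma)\cap\bigcap_{i}\iota_i\inv(F_i),$$
marked by the restrictions of the $\iota_i$. By Lemma \ref{lift}(1), we have $D\leq D^+\in\cals(L/F)$. We call the resulting Markov chain on $\cals(L/F)$ the \emph{$m$-chain}, and write $P_{m,L}(D,-)$ for the law of $D^+$. Let $s_m=[k^{[m]}:k]+n$.
\end{para}

\begin{lem}\label{chain}
Let $L$ be $m$-admissible and $D\in\cals(L/F)$.
\begin{enumerate}
\item If $D\leq C\in\cals(L/F)$, the probability that $C\leq D^+$ is $[C:D]^{-s_m}$. These numbers determine $P_{m,L}(D,-)$.
\item The $m$-chain started at $D$ is almost surely eventually constant. The law $P^\infty_{m,L}(D,-)$ of its final state has rational values, and its support is $\{C\in\Max(L/F):D\leq C\}$.
\item Let $L'\supseteq L$ be $m$-admissible and $D'\in\cals(L'/F)$. Intersection with $L$ sends $P^\infty_{m,L'}(D',-)$ to $P^\infty_{m,L}(D'\cap L,-)$.
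\end{enumerate}
\end{lem}

\begin{proof}
(1) Both $\gal(L/C)$ and $\gal(L/D)$ map onto $\gal(k^{[m]}/k)$. So each $\tau_\sigma$ fixes $C$ with probability $1/[C:D]$. Each $\iota_i$ restricts on $C$ to the embedding given by the marking of $C$ with the same probability. This proves the formula. The second assertion is M\"obius inversion in the finite poset $\cals(L/F)$.

(2) The chain is non-decreasing, so it is eventually constant and maximal states are absorbing. By (1), each maximal $C\geq D$ is reached from $D$ in one step with positive probability. Hence the chain almost surely leaves each non-maximal state, and the support is as stated. For non-maximal $D$ we have
$$P^\infty_{m,L}(D,-)=\frac{1}{1-P_{m,L}(D,D)}\sum_{C>D}P_{m,L}(D,C)\,P^\infty_{m,L}(C,-),$$
so rationality follows by downward induction.

(3) Let $D'\cap L\leq C\in\cals(L/F)$. By Lemma \ref{lift}(2), the field $D'C$ is naturally an element of $\cals(L'/F)$, and $C\leq (D')^+\cap L$ if and only if $D'C\leq(D')^+$. This event has probability
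$$[D'C:D']^{-s_m}=[C:D'\cap L]^{-s_m}.$$
By (1), the law of $(D')^+\cap L$ is $P_{m,L}(D'\cap L,-)$. Thus intersection with $L$ sends the $m$-chain on $\cals(L'/F)$ to the $m$-chain on $\cals(L/F)$, and (3) follows.
\end{proof}

\subsection*{Running the chains in succession}
The exponent $s_m$ may grow with $m$, so the $m$-chains for different $m$ need not be compatible. We run each one to absorption before starting the next.

\begin{defn}
Let $L$ be $m$-admissible. Put $D_1=F$, and for $2\leq j\leq m$ choose $D_j\in\Max(L^j/F)$ according to $P^\infty_{j,L^j}(D_{j-1},-)$. We let $\mu_L$ be the law of $D_m$.
\end{defn}

If $L$ is also $m'$-admissible for some $m'>m$, the further stages leave $D_m$ unchanged. So $\mu_L$ does not depend on $m$.

\begin{lem}\label{tower}
The measure $\mu_L$ has rational values and its support is $\Max(L/F)$. If $L\subseteq L'$ are admissible, then intersection with $L$ sends $\mu_{L'}$ to $\mu_L$.
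\end{lem}

\begin{proof}
Rationality follows from Lemma \ref{chain}(2). Let $D\in\Max(L/F)$. By Lemma \ref{lift}(2), each $D\cap L^j$ is maximal in $\cals(L^j/F)$. So, by Lemma \ref{chain}(2), with positive probability $D_j=D\cap L^j$ for all $j$.

Now let $L$ be $m$-admissible and $L'$ be $m'$-admissible. We may assume $m'\geq m$, since otherwise $L'$ is also $m$-admissible. Let $(D'_j)$ be the sequence defining $\mu_{L'}$. For $2\leq j\leq m$, both $D'_{j-1}$ and $D'_j$ lie in $F^{(j)}$, so intersecting them with $L$ is the same as intersecting them with $L^j$. Lemma \ref{chain}(3) and induction now show that $D'_j\cap L$ has the law of $D_j$ for $j\leq m$. In particular $D'_m\cap L$ is maximal in $\cals(L/F)$, and therefore $D'_{m'}\cap L=D'_m\cap L$.
\end{proof}

By Lemma \ref{lift}(2), an element $E$ of $\cals(F\alg/F)$ is maximal if and only if $E\cap L\in\Max(L/F)$ for every admissible $L$. Hence
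$$\Max(F\alg/F)=\varprojlim_L\Max(L/F)$$
is a profinite space. The measures $\mu_L$ define a probability measure $\mu_F$ on it, with full support.

\subsection*{The measure on the completions of $q$}
Now let $q(x)$ be a local type over $k$, and let $F=k(a)$ be the corresponding marked field. Let $S_q$ be the space of complete types over $k$ extending $q$.

\begin{lem}\label{types}
For $E\in\Max(F\alg/F)$, embed the marked field $E$ over $k$ in some $k^*\succ k$, and let $t(E)$ be the type of the image of $a$ over $k$. Then $t:\Max(F\alg/F)\to S_q$ is well defined, surjective and continuous.
\end{lem}

\begin{proof}
The embedding exists by Lemma \ref{embed}. Its image is closed, by maximality of $E$. So $t(E)$ is independent of the embedding, by Corollary \ref{elementary}.

Conversely, let $a\in k^*$ realize $q$, and let $E$ be the relative algebraic closure of $k(a)$ in $k^*$. Then $\gal(E)\to\gal(k)$ is an isomorphism, so no proper algebraic extension of $E$ is regular over $k$. Thus $E$ is maximal, and $t$ is surjective.

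Let $L$ be admissible and $D=F(\alpha)\in\cals(L/F)$. Take a polynomial $f(x,z)$ over $k$ such that $f(a,z)$ is a non-zero scalar multiple of the minimal polynomial of $\alpha$. For each $i$, take a quantifier-free $\call_i(k)$-formula $\psi_i(x,z)$ such that $\psi_i(a,z)$ defines the image of $\alpha$ in $F_i$. Put
$$\theta_D(x):\quad \exists z\,\Big(f(x,z)=0\wedge\bigwedge_i\psi_i(x,z)\Big).$$
Then $\theta_D\in t(E)$ if and only if the marked field $D$ embeds in $E$ over $F$. This depends only on $E\cap L$.

Suppose that $t(E)$ and $t(E')$ contain the same formulas $\theta_D$. Then each $E\cap L$ embeds in $E'$ over $F$. An inverse limit of non-empty finite sets is non-empty, so $E$ embeds in $E'$ over $F$. The embedding is onto by maximality, and so $t(E)=t(E')$. Hence the $\theta_D$ separate the points of $S_q$. By compactness they generate its algebra of clopen sets, and $t$ is continuous.
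\end{proof}

We define $\mu_q=t_*\mu_F$.

\begin{prop}\label{measure}
Let $q$ be a local type over $k$, realized by $a$.
\begin{enumerate}
\item $\mu_q$ takes rational values on formulas, and its support is $S_q$.
\item If $\sigma\in\aut(k/K)$, then $\sigma\mu_q=\mu_{\sigma q}$.
\item Let $h$ be a rational map over $k$, defined at $a$, with $k(h(a))=k(a)$. If $hq$ denotes the local type of $h(a)$, then $h_*\mu_q=\mu_{hq}$.
\item If $N\prec k$ and $a$ is algebraically independent from $k$ over $N$, then the restriction of $\mu_q$ to $N$ is $\mu_{q|N}$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) follows from Lemmas \ref{tower} and \ref{types}. Items (2) and (3) hold because $\mu_F$ depends only on the extension of marked fields $F/k$.

For (4), put $F_0=N(a)$. Then $F/F_0$ is regular and $k^{[m]}=kN^{[m]}$. If $L_0/F_0$ is $m$-admissible, then $L=L_0F$ is $m$-admissible over $F$ with the same Galois group, and $L^j=L_0^jF$. The map $D\mapsto DF$ is a degree-preserving bijection on intermediate fields. It preserves and reflects regularity, by Lemma \ref{lift}(1). The $F$-embeddings $DF\to F_i$ correspond to the $F_0$-embeddings of $D$ in the relative algebraic closure of $F_0$ in $F_i$, so markings correspond as well. By Lemma \ref{chain}(1), this bijection identifies $\mu_{L_0}$ with $\mu_L$. Finally, we may take $\theta_{DF}=\theta_D$. Every formula over $N$ is equivalent modulo $q|N$ to a Boolean combination of such formulas, so (4) follows.
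\end{proof}

A finite measure $\mu$ over $\calu$ is \emph{Borel definable over $M$} if, for each formula $\varphi(x,y)$, the value $\mu(\varphi(x,b))$ is a Borel function of $\tp(b/M)$.

\begin{lem}\label{borel}
Let $M\prec\calu$ be countable. Let $q$ be a local type over $\calu$, in finitely many variables, which is locally invariant over $M$. Then $\mu_q$ is Borel definable over $M$.
\end{lem}

\begin{proof}
Fix $\varphi(x,y)$. By Proposition \ref{measure}(1) and (2), the sets
$$B_\rho=\{\tp(b/M):\mu_q(\varphi(x,b))=\rho\},\qquad\rho\in\rat,$$
form a countable partition of $S_y(M)$. By Souslin's theorem \cite[14.11]{Ke}, it suffices to show that each is analytic.

Let $\mathcal{N}\subseteq S_\omega(M)$ be the set of types of sequences enumerating a model $N$ with $M\prec N\prec\calu$. It is Borel, by the Tarski--Vaught test. Let $b$ denote the initial segment of length $|y|$ of such a sequence. The elementary diagram of $N$ depends continuously on the point of $\mathcal{N}$. By Fact \ref{local}(2), the set of formulas $q|N$ depends on it in a Borel way.

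A realization $a$ of $q$ is algebraically independent from $\calu$ over $M$. So Proposition \ref{measure}(4) gives $\mu_q(\varphi(x,b))=\mu_{q|N}(\varphi(x,b))$. This number equals $\rho$ if and only if there are an admissible $L/N(a)$, a conjugation-invariant set $\Xi\subseteq\Max(L/N(a))$ with $\mu_L(\Xi)=\rho$, and a formula $\psi\in q|N$, such that
$$N\models\forall x\,\Big(\psi(x)\to\Big(\varphi(x,b)\leftrightarrow\bigvee_{D\in\Xi}\theta_D(x)\Big)\Big).$$
Finite extensions of $N(a)$, their automorphisms and their markings are coded by finite tuples from $N$ together with formulas, and $\mu_L$ is computed from these by a finite calculation. So the condition is arithmetical in the diagram of $N$ and in $q|N$. It therefore defines a Borel subset of $\mathcal{N}$, whose image in $S_y(M)$ is $B_\rho$.
\end{proof}

\section{Bounded PRC fields and bounded P$p$C fields}

We now apply the construction with $k=\calu$. Recall that $T$ is the theory of a bounded PRC or P$p$C field, with constants for a countable elementary subfield.

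\begin{thm}\label{forking}
Let $A\subset\calu$ be small. A formula forks over $A$ if and only if it has measure $0$ for every $\aut(\calu/A)$-invariant Keisler measure. Moreover, every global type which does not fork over $A$ lies in the support of such a measure with rational values.
\end{thm}

\begin{proof}
Replacing $A$ by a subset of its definable closure, we may assume that it is a closed subfield. Let $r$ be a global type which does not fork over $A$, and let $q$ be its local type. By Lemma \ref{nonforking}, $q$ is fixed by $\aut(\calu/A)$. By Proposition \ref{measure}, so is $\mu_q$, and $r$ lies in its support. Every non-forking formula belongs to such a type $r$.

The converse holds in any theory. Infinitely many sets of the same positive measure cannot be $l$-inconsistent. So dividing formulas are null for invariant measures, and hence so are forking formulas.
\end{proof}

\subsection*{Definable groups}
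The measures $\mu_q$ are preserved by birational maps, but in general not by definable bijections. We therefore build a measure on an algebraic group and pull it back. The averaging at the end of the next proof is the one used in \cite[Section 5]{HP}.

\begin{prop}\label{criterion}
Let $M\prec\calu$ be countable, $G$ an $M$-definable group, and $H$ an algebraic group over $M$. Let $\pi$ be an $M$-definable map which restricts to a homomorphism $G^{00}_M\to H(\calu)$ with finite kernel. Suppose $r$ is a global type concentrating on $G^{00}_M$, and that the local type $q$ of $\pi(r)$ is locally invariant over $M$ and fixed under left translation by $\pi(G^{00}_M)$. Then $G$ is definably amenable.
\end{prop}

\begin{proof}
By Proposition \ref{measure} and Lemma \ref{borel}, the measure $\mu_q$ on $H(\calu)$ is invariant under $\pi(G^{00}_M)$, is Borel definable over $M$, and has $\pi(r)$ in its support.

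Let $d$ be the order of the kernel. By compactness there is an $M$-definable set $G^{00}_M\subseteq X\subseteq G$ such that $\pi$ maps $X$ to $H(\calu)$ with fibres of size at most $d$, and $\pi(xy)=\pi(x)\pi(y)$ for all $x,y\in X$. For definable $Y\subseteq G$, put
$$\lambda(Y)=\sum_{j=1}^d\mu_q\big(\{z:|\pi\inv(z)\cap X\cap Y|\geq j\}\big).$$
This is the integral of the size of the fibres of $\pi$ on $X\cap Y$, so $\lambda$ is a finite measure on $G$. It is Borel definable over $M$, and $r$ lies in its support. If $u\in G^{00}_M$ and both $Y$ and $uY$ are contained in $X$, then $\lambda(uY)=\lambda(Y)$.

We next make $\lambda$ invariant under $G^{00}_M$. Let $\mathbb{G}=G/G^{00}_M$, a compact metrizable group. The natural map $\chi:S_G(\calu)\to\mathbb{G}$ is continuous and $G$-equivariant, and it factors through $S_G(M)$. The image of the types outside $X$ is a closed set not containing $1$. Choose a continuous $f:\mathbb{G}\to[0,1]$, with $f(1)=1$, whose support misses this set. Put
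$$\lambda'=(f\circ\chi)\,\lambda.$$
As $\chi(r)=1$ and $r$ is in the support of $\lambda$, we have $\lambda'(G)>0$. Let $u\in G^{00}_M$. The function $f\circ\chi$ is $u$-invariant, so it vanishes outside $X\cap uX$. On $X\cap uX$, the measures $\lambda$ and $u_*\lambda$ agree. Hence $u_*\lambda'=\lambda'$. Moreover $f\circ\chi$ is a uniform limit of $M$-definable step functions, so $\lambda'$ is Borel definable over $M$.

Let $Y\subseteq G$ be definable over $Mb$, with $b$ finite. The number $\lambda'(g\inv Y)$ is a Borel function of $\tp(g/Mb)$, and it depends only on the coset $\bar g=gG^{00}_M$. The map $S_G(Mb)\to\mathbb{G}$ is a continuous surjection of compact metrizable spaces. So by Souslin's theorem, $\lambda'(g\inv Y)$ is a Borel function of $\bar g$. We may therefore integrate against the Haar probability measure of $\mathbb{G}$, and set
$$\nu(Y)=\frac{1}{\lambda'(G)}\int_{\mathbb{G}}\lambda'(g\inv Y)\,d\bar g.$$
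This is a left-invariant Keisler measure on $G$.
\end{proof}

\begin{thm}\label{main}
A group definable in a bounded PRC field or in a bounded P$p$C field is definably amenable if and only if it has a strongly f-generic type.
\end{thm}

\begin{proof}
One direction is Fact \ref{mos}(1). For the other, the PAC case is \cite{CR}, so we may work in $T$. Suppose $G$ has a strongly f-generic type, and take $N$, $H$ and $\pi:G^{00}_N\to H(\calu)$ as in Fact \ref{mos}(3).

We first pass to a countable model. By compactness, $\pi$ is multiplicative and finite-to-one on some definable $X_0\supseteq G^{00}_N$. There are also symmetric definable sets $X_j\supseteq G^{00}_N$, for $j\geq 1$, with $X_j\cdot X_j\subseteq X_{j-1}$. Let $M$ be a countable model over which $G$, $H$, $\pi$ and all the $X_j$ are defined. Then $\bigcap_jX_j$ is a subgroup of bounded index, type-definable over $M$, so it contains $G^{00}_M$. Thus $\pi$ restricts to a homomorphism on $G^{00}_M$ with finite kernel.

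By Fact \ref{mos}(2), there is a type $r$ which is strongly f-generic over $M$. After a translation, it concentrates on $G^{00}_M$. Let $q$ be the local type of $\pi(r)$. For $u\in G^{00}_M$, the type $ur$ does not fork over $M$, so neither does $\pi(ur)=\pi(u)\pi(r)$. By Lemma \ref{nonforking}, $\pi(u)q$ is locally invariant over $M$. In particular, so is $q$.

\smallskip\noindent
{\bf Claim}. The group $\pi(G^{00}_M)$ fixes $q$.

\smallskip\noindent
\emph{Proof of the claim}. Let $u\equiv_Mu'$ be in $G^{00}_M$, and let $\sigma\in\aut(\calu/M)$ send $u$ to $u'$. Then $\sigma$ fixes both $q$ and $\pi(u)q$, so
$$\pi(u)q=\sigma(\pi(u)q)=\pi(u')q.$$
Hence $\pi(u\inv u')$ fixes $q$.

Now let $g\equiv_Mg'$ be arbitrary elements of $G$, and let $h$ realize a coheir of $\tp(g/M)$ over $Mgg'$. Then $(h,g)\equiv_M(h,g')$. So $u=h\inv g$ and $u'=h\inv g'$ have the same type over $M$. They lie in $G^{00}_M$, and $u\inv u'=g\inv g'$. By Fact \ref{mos}(2), such elements generate $G^{00}_M$. \qed

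\smallskip
Proposition \ref{criterion} now shows that $G$ is definably amenable.
\end{proof}

For algebraic groups, the criterion can be checked in the closures.

\begin{thm}\label{hasse}
Let $k$ be a bounded PRC or P$p$C field with real or $p$-adic closures $k_1,\ldots,k_n$, where $n\geq 1$. Let $H$ be a connected algebraic group over $k$. Then $H(k)$ is definably amenable in $k$ if and only if $H(k_i)$ is definably amenable in $k_i$ for every $i$.
\end{thm}

\begin{proof}
We may assume $k=\calu$. Let $H$ be defined over a countable model $M$, and put $G=H(\calu)$. The variety $H$ is smooth and absolutely irreducible, with a rational point. So $H(M_i)$ is Zariski dense in $H$ for each $i$.

Suppose each $H(\calu_i)$ is definably amenable. By Fact \ref{nip}, it has a type $q_i$ which is strongly f-generic over $M_i$. The stabilizer $\Sigma_i$ of $q_i$ is a normal subgroup of bounded index, type-definable over $M_i$. The Zariski closure of $\Sigma_i$ meets $H(\calu_i)$ in a definable subgroup of bounded, hence finite, index. So $\Sigma_i$ is Zariski dense in $H$. It stabilizes the locus of $q_i$, and that locus is therefore $H$.

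The $q_i$ thus define a marking of the function field $\calu(H)$, and so a local type $q$. Every translate of $q$ by an element of $G$ is locally invariant over $M$, and is fixed by $G\cap\Sigma_1\cap\cdots\cap\Sigma_n$. This subgroup has bounded index in $G$ and is type-definable over $M$, so it contains $G^{00}_M$. Take a completion of $q$, translate it into $G^{00}_M$, and apply Proposition \ref{criterion} with $\pi$ the identity.

Conversely, suppose $G$ is definably amenable, and fix $i$. Let $q$ be the local type of a type of $G$ which is strongly f-generic over $M$. By Lemma \ref{nonforking}, every member of $O=\{hq_i:h\in G\}$ is $M_i$-invariant. By Fact \ref{nip}, it suffices to show that $O$ is stable under $H(\calu_i)$.

The group $H(\calu_i)$ is generated by its elements which are Zariski generic over $M$. Let $g$ be such an element. Then $\tp_i(g/M)$ is part of a marking of the function field $M(H)$. By Lemma \ref{embed}, some $h\in G$ has $\tp_i(h/M)=\tp_i(g/M)$. Let $s\in O$, and let $\varphi(x,c)$ be an $\call_i$-formula over $\calu_i$. Choose $c'$ in $\calu_i$ with $\tp_i(h,c'/M)=\tp_i(g,c/M)$. As both $s$ and $hs$ are $M_i$-invariant,
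$$\varphi(gx,c)\in s\iff\varphi(hx,c')\in s\iff\varphi(hx,c)\in s.$$
So $gs=hs\in O$, as required.
\end{proof}

\begin{exmp}
Let $k$ be as in Theorem \ref{hasse}, and let $f$ be a quadratic form over $k$ which is anisotropic over every $k_i$. Then $\mathrm{SO}(f)(k)$ is definably amenable. Indeed, over $k_i$ the form $f$ is equivalent to a form with rational coefficients. The special orthogonal group of that form over $\mathbb{R}$ or $\rat_p$ is compact, and its Haar measure restricts to the definable sets. In particular $\mathrm{SO}_3(k)$ is definably amenable when $k$ is PRC, although it contains a non-abelian free group. On the other hand, $\mathrm{SL}_2(k)$ is not definably amenable, because $\mathrm{SL}_2(\mathbb{R})$ and $\mathrm{SL}_2(\rat_p)$ are not. For the structure of definably amenable groups in the closures, see \cite{CP} and \cite{PYZ}.
\end{exmp}

\subsection*{Concluding Remarks and Questions}

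(1) By Theorem \ref{main}, the groups to which the structure theorem of \cite{MOS} for bounded PRC fields applies are exactly the definably amenable ones. In the PRC case $T$ eliminates imaginaries \cite{Mo2}, so Theorem \ref{main} also covers interpretable groups. We have not treated imaginaries in the P$p$C case. Does the theorem hold for groups interpretable in these fields?\\

(2) Theorems \ref{main} and \ref{hasse} are statements about pure fields, but Theorem \ref{forking} uses the constants for $K$. They ensure that every closed subfield has the same absolute Galois group as $\calu$. Does Theorem \ref{forking} hold without them?\\

(3) Property $(*)$ uses the rigidity of real and $p$-adic closures, and it fails for algebraically closed valued fields. Do our theorems extend to bounded perfect PAC fields with several independent valuations, as studied in \cite{GL}?\\

(4) Boundedness is what makes the fields $k^{[m]}$ finite over $k$. For which unbounded PRC or P$p$C fields does the local-global principle of Theorem \ref{hasse} hold?

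\end{document}
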